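\documentclass{amsart}
\usepackage{amssymb}
\usepackage[a4paper,total={6in,9in}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Kk}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title{Secant-regularity of Segre--Veronese varieties in total degree at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study products of projective spaces of dimension at least two, embedded in any multidegree of sum at least four. Factors of degree one are allowed, and the number of factors is arbitrary. We prove that, with finitely many exceptions, such a variety can be secant defective only if it is unbalanced, or if it is the product of the Veronese surface with a variety of rank one matrices. The proof degenerates double points to elementary modifications of vector bundles on an elliptic curve.
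\end{abstract}

\maketitle

\section*{Introduction}

J. Alexander and A. Hirschowitz determined the dimensions of all secant varieties of Veronese varieties (cf. \cite{AH}). The same question for Segre--Veronese varieties
\[
X=\bigl(\PP^{n_1}\times\cdots\times\PP^{n_k},\ \Oo(d_1,\dots,d_k)\bigr)
\]
contains Terracini's simultaneous Waring problem and the problem of the generic rank of tensors.

The answer is known for products of lines (cf. \cite{CGG11,LP}). F. Galuppi and A. Oneto settled two factors of degree at least three (cf. \cite{GO}). E. Ballico, A. Bernardi and T. Ma\'ndziuk showed that regularity survives multiplication by a plane of degree at least two, under numerical hypotheses, and classified the defective products of lines and planes in such degrees (cf. \cite{BBM}). Regularity was then proved when all $d_i\ge3$ and $k\ge2$ (cf. \cite{ABGO}), and when $d_1,d_2\ge3$ and all $d_i\ge2$ (cf. \cite{B24}).

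Much less is known when some factor is \emph{linear}, that is, has degree one (see \cite{AOP,AB,COV,DK}). The general bound of A. Taveira Blomenhofer and A. Casarotti leaves about $2\dim X$ secant varieties of each $X$ undecided (cf. \cite{BC}). Linear factors also produce true defects. The variety $\PP^{a-1}\times Y$, with linear first factor and $Y\subset\PP^{M-1}$ of dimension $m\ge2$, is called \emph{unbalanced} if $a\ge M-m+2$, and it is then defective.

We work over $\CC$. We call $\sum d_i$ the \emph{total degree} of $X$, and say that $X$ is \emph{quadratic} if its total degree is two. Our main result is the following.

\begin{theorem*}[Theorem \ref{main}]
Consider the Segre--Veronese varieties with all $n_i\ge2$ and total degree at least four. Apart from finitely many, those that are secant defective are either unbalanced or of the form $(\PP^2,\Oo(2))\times Q$ with $Q$ quadratic.
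\end{theorem*}

The exceptional set is finite over all $k$, all dimensions and all degrees together. Both families are needed. For $Q=(\PP^{b-1},\Oo(2))$ or $Q=\PP^{b-1}\times\PP^{b-1}$, the $(3b-1)$-th secant variety of $(\PP^2,\Oo(2))\times Q$ should fill its ambient space, but it lies in the determinant of a flattening (cf. \cite{CGG08}). In total degree three there are further infinite series, such as Strassen's $\PP^2\times\PP^{2h}\times\PP^{2h}$ (cf. \cite{AOP}). As consequences we obtain generic ranks and generic identifiability.

This is not yet the full classification. We do not list the finitely many exceptions, and we do not decide which members of the second family are defective. Total degree three is not treated, and factors $\PP^1$ appear only in Corollary \ref{lines}.

There are two new tools. Proposition \ref{scroll} handles a large linear factor: it collapses points onto a cusp, so that the other factors turn into an elliptic scroll. Proposition \ref{quad} handles a large quadratic factor by degenerating a semistable bundle. Both rest on Atiyah's work \cite{At}, and were suggested by Hirschowitz's lemma that tensor products of general bundles on a curve are non-special (see \cite{RT}). We also use collisions of points as in \cite{GO}, the splitting of \cite{AOP}, and monomial degenerations as in \cite{Dr,Du}. The idea of feeding \cite{BC} into the Horace method comes from \cite{ABGO}.

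Section \ref{prel} collects the specializations we need. Section \ref{mainsec} proves the two propositions and the theorem, and Section \ref{appl} gives applications. Five technical claims are proved in Section \ref{claims}.

\section{Preliminaries}\label{prel}

\begin{notation}
We write $F(y,d)=(\PP^y,\Oo(d))$ and $\PP^y=F(y,1)$. Unless stated otherwise, $X,Y,Z,W$ are products of these. We let $N(X)$ be the dimension of the space of sections, and $n(X)=\dim X+1$. A \emph{fibre} of $\PP^y\times Y$ is a subvariety $\PP^y\times\{p\}$.

Asymptotic statements refer to sequences of varieties, and are asserted for all late enough terms. We pass to subsequences freely.
\end{notation}

\begin{remark}[Terracini Lemma]
Put $N=N(X)$ and $n=n(X)$, and let $h^0(X;s)$ be the dimension of the space of sections singular at $s$ general points. The secant variety $\sigma_s(X)$ has the expected dimension if and only if $h^0(X;s)=\max\{0,N-sn\}$. If this holds for all $s$, we call $X$ \emph{regular}. It suffices to check the \emph{critical} values $s=\lfloor N/n\rfloor,\lceil N/n\rceil$.

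The \emph{loss} of a set of $s$ independent double points is $N-sn$. We write $s(X)$ for the largest size of such a set, and $\lambda(X)$ for its loss.
\end{remark}

By \cite{BC}, $s$ general double points are independent if $s\le N/n-n$, and kill all sections if $s\ge N/n+n$. Hence
\begin{equation}\label{bc}
\lambda(X)\le2n^2,\qquad h^0(X;s)\le\max\{0,\ N+n(n+1)-sn\}.
\end{equation}
By \cite{AH}, all but four of the $F(y,d)$ with $d\ge3$ are regular.

\subsection{Specializing and adding simple points}

\begin{remark}\label{spec}
We use semicontinuity together with the following facts.

(a) General simple points impose independent conditions on a linear system until it is zero. General points of an integral divisor $H$ do so until all remaining sections vanish on $H$.

(b) If $j+u$ general double points are independent, then any $u$ independent linear conditions are independent of $j$ general double points. Indeed, by the exchange lemma it suffices to discard $u$ of the points.

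(c) Divide the coordinates of a linear factor into blocks, and place each double point in the span of one block. The linear system becomes a direct sum over the blocks. A point gives a double point in its own block and a fibre in every other block. Blocks of size one are called \emph{layers}; their fibres are simple points.

(d) In the monomial basis, a double point at a point $p$ of the torus imposes $\sum_\alpha A(\alpha)p^\alpha f_\alpha=0$ for all affine functions $A$ of the exponent $\alpha$. Divide the exponents into \emph{cells} and give each cell a height $h$. For each point choose a linear function $\omega$, constant on cells, such that $h+\omega$ separates the cells. Replace $p$ by $\eps^\omega p$ and $f_\alpha$ by $\eps^hf_\alpha$, and let $\eps\to0$. In each cell the point then imposes the sums over that cell, for those $A$ that vanish on all cells with smaller $h+\omega$.
\end{remark}

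The next lemma is well known (cf. \cite{CGG08,AOP}).

\begin{lemma}\label{unb}
Let $X=\PP^{a-1}\times Y$, $M=N(Y)$, $m=\dim Y$ and $a\ge M-m$. Then $\sigma_s(X)$ is defective exactly when $M-m<s<\min\{a,M\}$, and in this case its dimension is $s(a+M-s)-1$.
\end{lemma}

\begin{proof}
Put one point in each of $\min\{s,a\}$ layers, and keep only the fibres of any further points. Such a layer receives $\min\{M,m+s\}$ conditions, and any other layer receives $\min\{M,s\}$. This gives the lower bounds. The upper bound holds because $\sigma_s(X)$ consists of $a\times M$ matrices of rank at most $s$.
\end{proof}

\subsection{Horace Differential Lemma}

Let $X=F(y,d)\times Y$ with $\dim Y\ge2$, let $L$ be its line bundle, and put $n=n(X)$. Let $H$ be the product of a hyperplane with $Y$. When $y=2$ and $d\ge12$ we also allow the product of a smooth cubic with $Y$. Set
\[
T=(H,L),\quad T'=(H,L-H),\quad R=(X,L-H),\quad R'=(X,L-2H).
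\]
The Horace Differential Lemma (cf. \cite{AH}, \cite[\S1.1]{BBM}) says the following for $i=0,1$. The $h^i$ of $t+e+j$ general double points of $X$ is at most the sum of
\begin{itemize}
\item the $h^i$ of $t$ double and $e$ simple general points on $T$, and
\item the $h^i$ on $R$ of $j$ double points of $X$, $e$ double points of $H$ and $t$ simple points of $H$, all general.
\end{itemize}

Assume $d\ge2$. Then $s(T)\le N(T)/(n-1)\le N(T')/2$. If $N(T')\ge24n^2$, we also have
\begin{equation}\label{res}
h^0(R';j)\le\max\{0,\ N(R)-jn-u\}\qquad\text{for all }u\le\tfrac7{12}N(T').
\end{equation}
For $d\ge3$ this follows from \eqref{bc}, since $N(R)-N(R')=N(T')$. For $d=2$ we have $h^0(R';j)=h^0(Y;j)$; put $M=N(Y)$ and $m=\dim Y$. By \eqref{bc} we may assume $j\le M/3+m+2$. Then $N(R)-jn-u$ exceeds the bound \eqref{bc} for $Y$ by at least $yM/12-n(m+2)\ge0$.

Whenever an upper bound $n$ for $n(\cdot)$ is fixed, we write $\ell=\max\{\lambda,n\}$.

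\begin{lemma}\label{loss}
\begin{enumerate}
\item[(a)] $\ell(\PP^y\times Y)\le(y+1)\ell(Y)$. This bound is reached by a set with equally many points in all layers.
\item[(b)] If $d\ge2$ and $N(T')\ge24n^2$, then $\ell(X)\le\ell(T)+\ell(R)$. This bound is reached by a set with $s(T)$ points on $H$.
\item[(c)] $\ell(F(1,d+d'+1)\times Y)\le\ell(F(1,d)\times Y)+\ell(F(1,d')\times Y)$ for $d,d'\ge1$.
\item[(d)] For $d\ge1$, $s(T)$ general double points of $X$ supported on $H$ are independent. Their loss is at most $\lambda(T)+N(R)$.
\end{enumerate}
In particular, $\ell(W\times Y)\le N(W)\ell(Y)$ for all $W$ if $N(Y)\ge24n^2$.
\end{lemma}

\begin{proof}
For (a), put $\min\{s(Y),\lfloor N(Y)/n(\PP^y\times Y)\rfloor\}$ points in each layer. For (b), put $t=s(T)$ points on $H$ and $\min\{s(R),\lfloor(N(R)-t)/n(X)\rfloor\}$ outside it. Then use the residual sequence, \eqref{res} and Remark \ref{spec}(a). The same sequence gives (d), since $s(T)\le N(T')$.

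For (c), let $x$ be the coordinate on the line. Take one group of points with $x$ of size $\eps$ and one with $x$ of size $\eps^{-1}$. Rescale $x^i$ by $\eps^{-i}$ for $i\le d$, and by $\eps^{i-2d-1}$ for $i>d$. In the limit, the first group sees only the exponents $i\le d$ and the second only the others.

The last assertion follows from (a) and (b) by induction.
\end{proof}

\subsection{Elliptic curves}

Let $E$ be an elliptic curve. We recall some facts from \cite{At}. Stable bundles of any coprime rank and degree exist, and they are determined by their determinant. Every bundle is a sum of semistable ones, and bundles of rank $\rho$ with bounded slopes depend on at most $\rho$ parameters. Tensor products and symmetric squares of semistable bundles are semistable. A semistable bundle has $h^1=0$ in positive degree and $h^0=0$ in negative degree.

Call a bundle \emph{generic} if it is a sum of pairwise non-isomorphic stable bundles of the same slope. This is an open condition. A \emph{general modification} of $\Ff$ is the kernel of a general map $\Ff\to\bigoplus\CC_{z_l}$, with general points $z_l$.

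\begin{lemma}\label{mod}
Let $\Ff$ have rank $m$, and suppose that all its quotient bundles have slope at least $q/m+1$. Then a general modification of $\Ff$ of degree $q$ is generic.
\end{lemma}

\begin{proof}
Let $\Ee$ be generic of rank $m$ and degree $q$. For general $z$ we have $h^1(\Ee^*\otimes\Ff(-z))=0$, so some map $\Ee\to\Ff$ is an isomorphism at $z$. The Quot scheme of torsion quotients of $\Ff$ of a given length is irreducible, and the lemma follows.
\end{proof}

Let $E$ be embedded by a line bundle $L$. Consider points $(z_l,\beta_l,\gamma_l)$ of $E\times\PP^{b-1}\times\PP^{c-1}$ with distinct $z_l$. The $\beta_l$ and $\gamma_l$ define modifications $\Ee\subset\Oo^b$ and $\Ee'\subset\Oo^c$ at the $z_l$. In local frames one sees that the sections singular at these points form $H^0(\Ee\otimes\Ee'\otimes L)$. The same holds with projective bundles over $E$ in place of the two projective spaces. On $E\times F(b-1,2)$ one gets $H^0(S^2\Ee\otimes L)$. So Lemma \ref{mod} gives
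\begin{equation}\label{EQ}
\lambda(E\times F(b-1,2))\le b+1\qquad(b\ge2).
\end{equation}

A \emph{chart} on $Y$ is a polynomial map from $\CC^m$ to the standard affine open set of $Y$, with invertible differential at the origin. We call its coordinates $x,y,u_2,\dots,u_{m-1}$, and set $u_1=y^2-x^3-\eps^6$. For $i=0,2,3,\dots$ let $e_i=x^\alpha y^{\alpha'}$, where $\alpha'\le1$ and $2\alpha+3\alpha'=i$. Every section is a unique combination of products of an $e_i$ with a monomial in the $u_l$, and the coefficients are polynomials in $\eps$. Independence of coefficients always refers to $\eps=0$.

From now on, except in \eqref{EQ}, $E$ is the curve $y^2=x^3+1$, with point at infinity $o$. The $e_i$ with $i\le d$ form a basis of $H^0(\Oo_E(do))$.

\begin{claim}\label{orders}
If $\dim Z\ge2$ and $\mu=N(Z)$, then in some chart the coefficients of $e_0,e_2,\dots,e_\mu$ are independent on the sections of $Z$.
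\end{claim}

\begin{remark}\label{toE}
Place points of $Z$ at $(\eps^2x,\eps^3y,0)$ with $z=(x,y)\in E$. After rescaling, the basis dual to these coefficients tends to $e_0,e_2,\dots,e_\mu$. So in rank computations we may replace points of $Z$ by general points of $E$, embedded by $L=\Oo(\mu o)$. The affine tangent spaces of $Z$ tend to subspaces of $H^0(L)^*$ that contain those of $E$. They define subspaces $\mathcal N_z\subset H^0(L(-2z))^*$ of dimension $\dim Z-1$, which vary algebraically over an open subset of $E$.
\end{remark}

\section{Main result}\label{mainsec}

We begin with the tool for a large linear factor.

\begin{proposition}\label{scroll}
Let $M=N(Y)$ and $m=\dim Y\ge2$. Fix integers $j'\ge a\ge1$, $j_0\ge0$, $q'\ge m$ and $r\ge3$. Let $d_0=2r+4$, let $d_1,\dots,d_{m-1}$ be integers in $[q'/m+1,\,r]$, and put $\Delta=\sum_{l\ge0}d_l$. Assume that
\begin{enumerate}
\item[(i)] $q'+j'\le\Delta\le M-j_0(a+m)$;
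\item[(ii)] in some chart, the coefficients of the $e_i$ with $i\le d_0$ and of the $e_iu_l$ with $i\le r$ are independent of each other and of $j_0$ general double points.
\end{enumerate}
Put $j=aj_0+j'$ and $q=mj_0+q'$. Then $j$ general double points and $M-q-j$ general fibres of $\PP^{a-1}\times Y$ impose conditions of maximal rank.
\end{proposition}

\begin{proof}
Put $j_0$ double points in each layer, and impose $M-j_0(a+m)-\Delta$ general fibres. By (ii) and Remark \ref{spec}(a), each layer is left with a system of dimension $\Delta$. For small $\eps$ this system has a basis dual to the coefficients of the $e_i$ ($i\le d_0$) and the $e_iu_l$ ($i\le d_l$).

Give $e_i$ weight $i$ and $u_l$ weight $d_0-d_l$. Since $d_0>2r$, the chosen monomials are exactly those of weight at most $d_0$. Replace $x,y,u_l$ by $\eps^2x,\eps^3y,\eps^{d_0-d_l}u_l$. The relation between the variables becomes $y^2=x^3+1+\eps^{d_0-d_1-6}u_1$, and the exponent of $\eps$ is positive. After rescaling, each basis element tends to its monomial. So every layer tends to $H^0(\Ff)$, with $\Ff=\bigoplus_{l\ge0}\Oo_E(d_lo)$, viewed as a linear system on the associated scroll.

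There remain $j'$ double points and $\Delta-q'-j'$ fibres, which we take general in the new coordinates. Together they define a modification $\Ee\subset\Ff$ of degree $q'$. The double points alone define a modification $\Aa\subset\Oo^a$ of degree $-j'$. It suffices to choose them so that $h^0(\Ee\otimes\Aa)\,h^1(\Ee\otimes\Aa)=0$.

Divide the summands of $\Ff$ into $\gcd(m,q')$ groups of equal size, and modify each group at its own points. By Lemma \ref{mod} we can make $\Ee$ a sum of stable bundles $\Ee_i$ of slope $q'/m$. In the same way we make $\Aa$ a sum of stable bundles $\Aa_h$ of slope $-j'/a$. If $q'/m\ne j'/a$, we are done. Otherwise a nonzero section would give an isomorphism $\Aa_h^*\cong\Ee_i$. Taking determinants, a nonzero effective divisor supported on our general points would be equivalent to a multiple of $o$. This is impossible.
\end{proof}

\begin{claim}\label{jets}
Let $Y$ have total degree at least three and no factor of dimension one. Hypothesis (ii) holds in the following cases.
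\begin{enumerate}
\item[(a)] $M/m\to\infty$, $r$ is bounded and $j_0\le M/(a+m)$. Here $a\ge3$, the ratio $a/m$ is bounded away from zero, and every linear factor of $Y$ has dimension less than $a$.
\item[(b)] $Y=Z\times\PP^{b-1}$ with $Z\ne F(2,2)$ fixed and $b\to\infty$, and $r=4$, $j_0=0$.
\end{enumerate}
\end{claim}

We turn to a large quadratic factor. Let $Q$ be $F(b-1,2)$, in which case we put $c=b$, or $\PP^{b-1}\times\PP^{c-1}$ with $c\ge b$. The following rough estimate is used for Claim \ref{jets} and for cubic factors.

\begin{claim}\label{rough}
Fix $Z$ with $\dim Z\ge2$, and real numbers $\theta,\theta'\ge1$ with $\theta+\theta'<N(Z)$. If $b$ is large and $j\le\min\{\theta b,\theta'c\}$, then $j$ general double points of $Z\times Q$ are independent.
\end{claim}

\begin{proposition}\label{quad}
Fix $Z$ with $\dim Z\ge2$ and $\mu=N(Z)\ge8$, and let $b\to\infty$.
\begin{enumerate}
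\item[(a)] Let $Q=F(b-1,2)$ and fix a subspace $U$ of the dual of the space of sections of $Z$. Let $\varphi=0$ or $b\le\varphi=o(b^2)$. Then any number of general double points, together with the conditions $U\otimes\beta^2$ for $\varphi$ general $\beta\in\CC^b$, has maximal rank. In particular, $Z\times Q$ is regular.
\item[(b)] Let $Q=\PP^{b-1}\times\PP^{c-1}$, $\dim Z\ge3$, and let $s>2c$ be critical. Then $s$ general double points have maximal rank.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s$ be the number of double points. In (a) we may assume that the number of conditions differs from $N(Z\times Q)$ by less than $n(Z\times Q)$.

Move the points to $E$ as in Remark \ref{toE}. The directions tangent to $E\times Q$ cut out $\Hh=H^0(S^2\Ee\otimes L)$ in (a), and $\Hh=H^0(\Ee\otimes\Ee'\otimes L)$ in (b). This bundle has degree $(\dim Z-1)s+\varphi\dim U$, up to an error less than $n(Z\times Q)$. So its slope $\eta$ is positive and tends to zero. It remains to show that, for some semistable $\Ee,\Ee'$, the conditions
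\begin{equation}\label{extra}
\kappa\bigl(f(\beta_l,\gamma_l)\bigr)=0\qquad(\kappa\in\mathcal N_{z_l},\ 1\le l\le s),
\end{equation}
together with the $U\otimes\beta^2$, have maximal rank on $\Hh$. In (a) we put $\gamma_l=\beta_l$. The difficulty is that $\Hh$ depends on the $\beta_l$.

\emph{Step 1: freeing the $\beta_l$.} Choose a prime $k\in[b/8,b/4]$. Choose an integer $g$ prime to $k$ with $2\eta\le-s/b-g/k\le2\eta+2/k$. Let $\Ee_2$ be generic of rank $b-k$ and degree $-s-g$, put $V=H^0(\Ee_2^*)$, and let $\psi:\CC^b\to V$ be general. It gives a surjection $\Oo^b\to\Ee_2^*$, with kernel $\Kk$ of rank $k$.

Take general $z_l$ and general $\beta_l\in\Kk_{z_l}$, and in (b) general $\gamma_l$. By Lemma \ref{mod}, the $\beta_l$ define a stable modification $\Ee_1\subset\Kk^*$ of degree $g$. Its isomorphism class does not depend on the $\beta_l$. The modification $\Ee\subset\Oo^b$ is an extension of $\Ee_1$ by $\Ee_2$, which splits because $\Ee_2$ has the larger slope. In (b) the bundle $\Ee'$ is generic. In (a) we now write $\Ee'=\Ee_2$. By the choice of $g$, the summands involving $\Ee_1$ have negative slope. So all sections lie in
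\[
\Hh_2=H^0(\Ee_2\otimes\Ee'\otimes L),
\]
and $\Ee_2\otimes\Ee'\otimes L$ has slope $\eta'=o(1)$.

Fix a one-parameter deformation $\Ee_\eps$ of $\Ee_1\oplus\Ee_2$, with constant determinant and semistable general member. The corresponding spaces $\Hh$ have a limit $\Hh_0\subset\Hh_2$. Since $h^1(\Ee^*)=0$, every embedding $\Ee\subset\Oo^b$ extends to $\Ee_\eps$.

In (b) the embedding $\Ee'\subset\Oo^c$ must follow the moving divisor $\sum z_l$. For this it suffices that, for fixed $z_l$, varying the $\gamma_l$ gives all first-order deformations of $\Ee'$ with fixed determinant. Then the pair $(\sum z_l,\Ee')$ is general among the pairs with matching determinant. By Serre duality, an obstruction is a traceless endomorphism of $\Ee'$ preserving the kernels of the maps $\Ee'_{z_l}\to\CC^c$. Such an endomorphism extends to a constant matrix whose transpose has all $\gamma_l$ as eigenvectors. As $s>c$, it is zero.

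So it suffices to prove maximal rank on $\Hh_0$. From now on we vary the data keeping $\Ee_1,\Ee_2,\Ee'$ fixed. Then $\Hh_0$ is fixed too.

\emph{Step 2: differentiating.} Suppose that the rank is not maximal for general data. Then some $0\ne f\in\Hh_0$ satisfies all the conditions, and there is a linear relation among them. Let $\kappa_l$ be the components of a general relation. Monodromy is transitive on the $s$ points, and also on the $\varphi$ further vectors. So all components are nonzero in at least one of these two groups. The rank is locally constant, so we may differentiate the relation in $\beta_l$ and evaluate at $f$. For the first group this gives
\begin{equation}\label{first}
\kappa_l\bigl(f(\beta',\gamma_l)\bigr)=0\qquad\text{for all }\beta'\in\Kk_{z_l}.
\end{equation}
For the second group the same holds for all $\beta'\in\CC^b$.

Mark $p=\lfloor k/2\rfloor$ members of a group with nonzero components. For the first group put $V_l=H^0(\Ee_2^*(-z_l))$ and $V_l'=H^0(\Ee'^*(-z_l))$. For the second put $V_l=V'_l=V$. Complete $\beta_1,\dots,\beta_p$ to a basis of $\CC^b$, and let $w_{p+1},\dots,w_b\in V$ be the images of the new vectors. The $\psi(\beta_l)\in V_l$ and the $w_i$ are general and independent of each other. In (b) so are the $\gamma_l\in V'_l$.

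\begin{claim}\label{rank}
Let $\rho\ge1$. The $f\in\Hh_2$ of rank $\rho$, as maps $\Ee_2^*\to\Ee'\otimes L$, form a set of dimension $o(\rho b)$, uniformly in $\rho$. For each such $f$ and each $\kappa\ne0$, the bilinear form $\kappa f$ on $V_l\times V'_l$ has rank at least $\rho/2$.
\end{claim}

\emph{Step 3: counting.} Fix $f$ of rank $\rho$. Condition \eqref{extra}, or its analogue for $U$, is nontrivial at each marked point. So it has codimension at least $p$ in the space of data. This exceeds $o(\rho b)$ when $\rho\le16\mu$.

Let $\rho>16\mu$. By \eqref{first}, the functional $\kappa_lf(\cdot,\gamma_l)$ on $V_l$ extends to a functional on $V$ that kills all the $w_i$. Let $S$ be the span of these extensions, and let $\sigma$ of them form a basis. The $\kappa_l$ depend on at most $\mu p$ parameters, and the $\sigma$ extensions on at most $\sigma(b-k)$ more. Given $S$, the $w_i$ satisfy $\sigma(b-p)$ conditions. Each of the other $p-\sigma$ vectors $\gamma_l$ satisfies at least $\rho/2-\sigma$ conditions. So the data lie in a set of codimension at least
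\[
\sigma(k-p)+(p-\sigma)\max\{0,\rho/2-\sigma\}-\mu p\ \ge\ p\min\{\rho/8,\,p/2\}-\mu p.
\]
This is at least a fixed positive multiple of $\rho b$. By Claim \ref{rank}, no $f$ exists for general data, a contradiction.
\end{proof}

The next lemma extends Proposition \ref{quad}, with a small loss, to growing $Z$.

\begin{lemma}\label{good}
Let $Q=F(b-1,2)$ with $b\to\infty$ and $n=O(b)$. For every large $K$ there is a constant $K_1$ with the following property. Let $W$ be a linear space or have at least two factors. Assume that $N(W)\ge K_1$ and that its factors have dimension $o(b)$. Then
\begin{equation}\label{goodeq}
\ell(W\times Q)\le2N(W)n/K.
\end{equation}
If $W=\PP^y\times Z'$ with $Z'$ fixed and $y\ge K_1$, this bound is reached by a set with half of its points on a hyperplane of $\PP^y$.
\end{lemma}

\begin{proof}
First let $W=\PP^y\times Z'$ as in the last sentence, where $Z'$ may be a point. Put $M=N(Z'\times Q)$ and $m=\dim(Z'\times Q)$. Divide the $y+1$ coordinates into $h$ blocks of sizes $x_i\in[K,2K)$. Let $s=\lfloor((y+1)M-hm)/(m+y+1)\rfloor$. We can distribute $s$ points with at most $\lfloor x_i(M-s)/m\rfloor$ in block $i$. Each block then has no more conditions than sections, and between $b$ and $O(yb)$ fibres. Specialize these fibres to lie over one point of $Z'$. Proposition \ref{quad}(a) gives independence, and the loss is at most $(h+1)n$.

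By Lemma \ref{loss}, the bound \eqref{goodeq} passes from a subproduct with at least $K$ sections to $W$. By Proposition \ref{quad}(a), it holds for any fixed product of two or more factors with at least $K$ sections. So we may assume $W=F\times F'$ with $N(F)\ge K$. The bound is additive under Lemma \ref{loss}(b),(c). These split a nonlinear factor with enough sections into two smaller ones, each with at least $K$ sections. Apply them repeatedly to $F$ and to $F'$. We end with products that are bounded or have a large linear factor, and both cases are settled.
\end{proof}

Two linear factors can replace a factor of degree two in the Horace method.

\begin{lemma}\label{pairs}
There is an absolute constant $C_0$ with the following property. Let $X=\PP^{b_1-1}\times\PP^{b_2-1}\times Y$, $n=n(X)$, $M=N(Y)$ and $2\le b_1,b_2=o(n)$. Then $X$ is regular in either of these cases:
\begin{enumerate}
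\item[(a)] $M/n\ge C_0\ell(Y)$;
\item[(b)] $Y=F(b-1,2)$ and $b_2\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=\dim Y$. Divide the first factor into layers, called rows, and the second into blocks, called columns. In (a) the columns have size $1$. In (b) they have size $K$ or $K+1$, for a large constant $K$. A cell $w$ has $x_wM$ sections, where $x_w$ is the size of its column. An \emph{ordinary} point in $w$, as in Remark \ref{spec}(c), gives a double point in $w$, a fibre in every other cell of its row, and a simple point in every other cell of its column.

Give the cell $(i,j)$ height $-ij$ and consider a $2\times2$ square of cells. In Remark \ref{spec}(d), choose $\omega$ very large on the other rows and columns. Inside the square, make $(i,j)$ lowest, and make $A=(i+1,j)$, $B=(i,j+1)$ and $C=(i+1,j+1)$ all one unit higher. Small perturbations order $A,B,C$ as we wish, without changing the conditions outside the square. If $B$ comes first, it receives a fibre, and a simple point goes to $A$ or to $C$, at our choice. If $C$ comes first, it receives a fibre, and a simple point goes to $A$ or to $B$. The same works from the opposite corner.

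Take $C_1n$ points of each of these eight kinds in each square, for a large absolute constant $C_1$. They allow us to move up to $4n$ simple points, in either direction, between any two adjacent cells.

Add $t_w$ ordinary points in each cell. The number of conditions in $w$ is then
\[
(m-1)t_w+x_w\sum_{\text{row}}t_{w'}+\sum_{\text{column}}t_{w'}+O(C_1n^2),
\]
where the last term does not depend on the $t_w$. Set this equal to $x_wM$. The system is diagonally dominant, and its real solution is $t_w=x_wM/n+O(C_1n)\ge2x_wM/(3n)$. The total number of points is $N(X)/n$. Change one $t_w$ by less than $1$ to make this total a given critical value $s$.

By \cite{Kn}, real numbers can be rounded up or down so that their partial sums in two prescribed orders change by less than $1$. Use the order that snakes along the rows, and the order column by column. The errors in the terms $(m-1)t_w$ are corrected by moving fewer than $m$ simple points across each step of the snake. The other errors are bounded in each cell. Averaging them along rows and then along columns is a flow of size $O(b_1+b_2)=o(n)$ on each edge, and flows can be taken integral. So we can give every cell exactly $x_wM$ conditions, except one cell, which gets $sn-N(X)$ more.

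Every cell has at least $x_wM/(2n)$ simple points. So its double points and fibres are independent, by the definition of $\ell(Y)$ in (a) and by Proposition \ref{quad}(a) in (b). Remark \ref{spec}(a) concludes the proof.
\end{proof}

\begin{lemma}\label{horace}
Let $X=F(y,d)\times Y$ with $d\ge2$ and $\dim Y\ge2$, and put $n=n(X)$ and $e=\lambda(T)$. Assume that $N(T')\ge24n^2$ and $e\le N(T')/(12n)$. Assume also that $R$ has a set of independent double points with loss at most $N(T)/(2n)$, at least $e$ of which lie on $H$. Then $X$ is regular.
\end{lemma}

\begin{proof}
Let $s$ be critical, $t=s(T)$ and $j=s-t-e$. On $T$, the $t$ double and $e$ simple points have $h^0=h^1=0$. Put $u=t+e(n-1)\le\frac7{12}N(T')$. Then $N(R)-jn-u=N(X)-sn$, so $j\ge0$ and
\[
(j+e)n\le N(R)-t+e+n\le N(R)-N(T)/(2n).
\]
Hence $j$ general double points of $X$ and $e$ of $H$ are independent on $R$. By \eqref{res} and Remark \ref{spec}(a), adding $t$ general points of $H$ gives maximal rank. Now apply the Horace Differential Lemma.
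\end{proof}

\begin{theorem}\label{main}
There are only finitely many secant defective Segre--Veronese varieties that have total degree at least four, have no factor of dimension one, are not unbalanced, and are not of the form $F(2,2)\times Q$ with $Q$ quadratic.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of such varieties $X$ with $N(X)\to\infty$. By \cite{AH} we may assume that they have at least two factors. Put $n=n(X)$. We show that a subsequence is regular.

\medskip
\noindent\textbf{Case 1: some linear factor has dimension at least a fixed positive multiple of $n$.}
Write $X=\PP^{a-1}\times Y$ with $a$ as large as possible, and put $M=N(Y)$ and $m=\dim Y$. By Lemma \ref{unb} we may assume $a<M-m$, so $M\to\infty$. Let $s$ be critical and $q=M-s$. Then
\[
N(X)-sn=aq-sm,\qquad m\le q<\frac{mM}{a+m}+1.
\]

\emph{(1a) $M/m\to\infty$ and $a<2m$.} Here $q/m\to\infty$. Choose $j_0$ so that $q'=q-mj_0$ satisfies $\tau\le q'/m<\tau+1$, where $\tau=(3m+10)/(a-1)+3$. Put $j'=s-aj_0$, so that $j'\ge aq'/m-3\ge a$. Put $\Delta=q'+j'=M-j_0(a+m)$ and $r=\lceil(\Delta-4)/(m+1)\rceil$. Then $r$ is bounded, and the choice of $\tau$ gives $r\ge q'/m+3$. We can choose $d_l\in\{r-2,r-1,r\}$ with $2r+4+\sum_{l\ge1}d_l=\Delta$. Proposition \ref{scroll} and Claim \ref{jets}(a) give maximal rank.

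\emph{(1b) $M/m\to\infty$ and $a\ge2m$.} Divide the $a$ coordinates into blocks of size $m$ and one block of size at most $m$. For a block of size $x$, let $j$ be $\lfloor xq/m\rfloor$ or $\lceil xq/m\rceil$. Choose $j_0\ge0$ with $q'=q-mj_0\in[m,2m]$, and put $j'=j-xj_0\in[x,2m]$. Apply Proposition \ref{scroll} with $r=d_1=\dots=d_{m-1}=4$, so that $\Delta=4m+8$. It shows that $j$ double points and $s-j$ fibres have maximal rank in the block. The smaller values of $j$ add up to $\lfloor aq/m\rfloor$, and the larger ones to $\lceil aq/m\rceil$. So by Remark \ref{spec}(c), the $s$ double points are independent if $sm\le aq$, and kill all sections if $sm\ge aq$.

\emph{(1c) $M=O(m)$.} Then $Y=Z\times\PP^{b-1}$ with $Z$ fixed and $b\to\infty$. Since $Z\ne F(2,2)$ has total degree at least two, $N(Z)\ge9$. If $M\le2(a+m)$, then $q\le2m$, and the argument of (1b) applies with $j_0=0$ and Claim \ref{jets}(b). Otherwise $s\ge2a$. If $s=2a$, put two points in each layer. They are independent because $Y$ has total degree at least three, and $2m+s\le M$.

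If $s>2a$, use Proposition \ref{quad}(b) with $c=a$. Its hypothesis $\dim Z\ge3$ served only to make $\eta$ positive. If $Z$ is a surface, we need $s\ge n=a+b+1$ instead, and this follows from $s>2a\ge a+b$. So the same proof applies.

\medskip
\noindent\textbf{Case 2: all linear factors, if any, have dimension $o(n)$.}
Suppose first that all factors have dimension $o(n)$. After removing any two of them, the rest can be divided into four groups of dimension at least $n/5$. So the rest has at least $(n/5)^4$ sections. If all factors are linear, use Lemma \ref{pairs}(a) and \eqref{bc}. If not, case (2a) below applies to any nonlinear factor.

Otherwise write $X=F(y,d)\times Z$ with $y$ as large as possible, and put $\mu=N(Z)$. Then $n=O(y)$ and $d\ge2$.

\emph{(2a) $N(T')/n^3\to\infty$.} Here $e\le2n^2$ by \eqref{bc}. For $d\ge3$, Lemma \ref{loss}(b) applied to $R$ gives a set with loss at most $4n^2$. For $d=2$, Lemma \ref{loss}(a) gives one with loss at most $2(y+1)n^2$. Both have at least $N(T')/(2n)$ points on $H$, so Lemma \ref{horace} applies.

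This covers bounded $n$, because $y\ge2$. In the remaining cases $n\to\infty$ and $N(T')=O(n^3)$, so $d\le4$.

\emph{(2b) $d=4$.} Then $\mu$ is bounded, and $e\le\mu n$ by \cite{AH} and Lemma \ref{loss}. Lemma \ref{loss}(d) applied to $R$ gives a set on $H$ with loss $O(n^2)$. So Lemma \ref{horace} applies.

\emph{(2c) $d=3$.} Then $\mu=O(n)$, which forces $\dim Z=o(n)$. We apply the Horace Differential Lemma directly, with $t=s(T)$ and some $e\le\lambda(T)$. We choose $j$ so that the conditions on $R$ number within $n$ of $N(R)$. Then $j+e=(1/3+o(1))\mu n$.

This many double points are independent on $T'$: use Claim \ref{rough} if $\mu$ is bounded, and \eqref{bc} if $\mu\to\infty$. By Lemma \ref{loss}(d) they are independent on $R$, even when supported on $H$. Also $R'=\PP^y\times Z$ has no section singular at $\mu$ general points. So the conditions on $R$ have maximal rank whenever $j\ge\mu$, and this allows $e$ up to $(1/3-o(1))\mu n$. It follows that
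\[
\lambda(F(y,3)\times Z)<n+\max\{0,\ \lambda(F(y-1,3)\times Z)-(1/3-o(1))\mu n\}.
\]

Let $\mu\ge4$. By \cite{AH} and Lemma \ref{loss}, the loss for $y-20$ is at most $\mu n$. Each step lowers it by at least $\mu n/13$ or makes it less than $n$. Hence $\lambda(T)<n$, and a last step with $e=\lambda(T)$ proves regularity.

If $\mu=3$, then $Z=\PP^2$ and the only critical value is $s=\binom{y+2}2$. If $3\nmid y$, put $s/3$ points in each layer and use \cite{AH}. If $3\mid y$, then $\lambda(T)=0$ by the previous sentence, and the step with $e=0$ applies.

\emph{(2d) $d=2$.} Now $X=Z\times Q$ with $Q=F(b-1,2)$, $n=O(b)$ and $\mu=O(n^2)$. If $\mu$ is bounded, Proposition \ref{quad}(a) applies. So let $\mu\to\infty$. Fix a large $K$ and take $K_1$ from Lemma \ref{good}.

Suppose that all factors of $Z$ are linear. If there are two, use Lemma \ref{pairs}(b). If there are more, apply Lemma \ref{pairs}(a) to the two smallest; its hypothesis follows from Lemma \ref{good}.

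Otherwise write $Z=F(y_0,d_0)\times Z'$, where $F(y_0,d_0)$ is a nonlinear factor with the most sections. We prove by induction on $y+d$ that $F(y,d)\times Z'\times Q$ is regular for $2\le y\le y_0$ and $2\le d\le d_0$, except for $F(2,2)\times Q$. We carry this out first with $Z'$ a point, for each nonlinear factor of $Z$.

If $N(F(y,d)\times Z')$ is at most a large constant $K_2$, use Proposition \ref{quad}(a). Otherwise we verify Lemma \ref{horace} for the factor $F(y,d)$. If $y=2$ and $Z'$ is a point, take the cubic for $H$. Then all the losses involved are $O(n)$, by \eqref{EQ} and induction, and Lemma \ref{loss}(b) gives the required set.

In the other cases take a hyperplane. We use \eqref{goodeq}, which holds by Lemma \ref{good} or, for a single nonlinear factor, by induction. If $y\ge3$, then $T$ is regular and $e<n$. If $y=2$, then $N(T)\le2N(T')$, and \eqref{goodeq} gives $e=O(N(T')/(Kn))$. The required set on $R$ is obtained as follows.
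\begin{itemize}
\item For $d\ge3$ use Lemma \ref{loss}(b). The loss is at most $\ell(T')+\ell(R')$, and $T'$ satisfies \eqref{goodeq}. For $d\ge4$, $R'$ is regular. For $d=3$, it satisfies \eqref{goodeq} and $N(R')\le N(T)$.
\item For $d=2$ and $y>K\sqrt n$ use Lemma \ref{loss}(d). The loss is at most $2n^2+N(Z'\times Q)$.
\item For $d=2$ and $y\le K\sqrt n$, use Lemma \ref{loss}(a) and \eqref{goodeq} if $N(Z')\ge K_1$. Otherwise $y\ge K_1$, and we use the last sentence of Lemma \ref{good}.
\end{itemize}
Each of these sets has loss $O(N(T)/(Kn))$, and at least a fixed multiple of $N(T')/n$ points on $H$. The implied constants do not depend on $K$. So Lemma \ref{horace} applies for large $K$.
\end{proof}

\section{Applications}\label{appl}

Let $N_0$ bound $N(X)$ on the finite set of Theorem \ref{main}. In the first two corollaries, $X$ has total degree at least four and no factor of dimension one, is not $F(2,2)\times Q$, and has $N=N(X)>N_0$. We put $n=n(X)$. If $X$ is unbalanced, Lemma \ref{unb} gives all its secant dimensions, so we assume that it is not.

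\begin{corollary}
The generic $X$-rank is $\lceil N/n\rceil$. If $(s+1)n\le N$, a general point of $\sigma_s(X)$ has a unique decomposition with $s$ terms.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{main}. By \cite{MM}, a variety with non-degenerate Gauss map is $s$-identifiable if $(s+1)n\le N$ and it is not $(s+1)$-defective. The Gauss map of a smooth nonlinear variety is non-degenerate.
\end{proof}

\begin{corollary}\label{lines}
If $N>n^2$, then $X\times F(1,t_1)\times\dots\times F(1,t_j)$ is regular for all $t_i\ge2$.
\end{corollary}

\begin{proof}
By \cite[Theorem 2]{B23}, $Y\times F(1,t)$ is regular if $Y$ is regular, $\dim Y\ge2$, $N(Y)>n(Y)^2$ and $t\ge2$. The inequality passes to the product, so we can iterate.
\end{proof}

The last statement allows linear factors in the products of planes studied in \cite{BBM}.

\begin{corollary}
Fix $h\ge2$. Only finitely many Segre--Veronese varieties with $2\le n_i\le h$ are secant defective, over all numbers of factors and all multidegrees.
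\end{corollary}

\begin{proof}
Only finitely many of these varieties are unbalanced, have total degree at most three, or have the form $F(2,2)\times Q$.
\end{proof}

\section{Proofs of Claims}\label{claims}

\begin{proof}[Proof of Claim \ref{orders}]
Consider arcs $\gamma=\sum_{i\ge2}\gamma_i\tau^i$ at the origin of the affine open set. A general arc is the curve $(\tau^2,\tau^3,0)$ in the chart $\sum\gamma_ie_i+\sum u_lv_l$, for general vectors $v_l$. We must show that the orders of the sections along it are $0,2,3,\dots,\mu$.

Let $G^\rho_w$ be the space of sections with order at least $w$ along every arc congruent to $\gamma$ modulo $\tau^{\rho+1}$. If an order $w\ge2$ is skipped, then $G^\rho_w=G^\rho_{w+1}\ne0$ for large $\rho$. We show that this equality passes from $\rho\ge2$ to $\rho-1$, with the same space $G$.

Let $g\in G$. Varying the terms beyond $\tau^\rho$ shows that $\tau^{\rho+1}\nabla g$ has order greater than $w$ along all these arcs. Now vary $\gamma_\rho$ in a direction $v$, and let $g'$ be the derivative of a section that stays in $G$. Then $g'+\tau^\rho v\cdot\nabla g$ has order greater than $w$, so $g'\in G^\rho_w=G$. Thus $G$ does not depend on $\gamma_\rho$. This gives $G\subset G^{\rho-1}_{w+1}\subset G^{\rho-1}_w\subset G$.

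The space $G^1_w$ consists of the sections of multiplicity at least $\lceil w/2\rceil$. Monomials occur in all degrees up to the largest one, so $w=2k-1$, and $G$ is the space of sections of multiplicity at least $k\ge2$. Since $\dim Z\ge2$, there are two monomials of degree $k-1$. Some nonzero combination of them vanishes at $\gamma_2$. It has order at least $w$ along $\gamma$ but is not in $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Claim \ref{jets}]
(a) Regard a factor of degree $d$ as $d$ \emph{slots}, so that sections are sums of products of one affine-linear form from each slot. Fix $p$ and put $\mathfrak a=(u_1,\dots,u_{m-1},x^p)$, with $\eps=0$. We first find a chart in which the sections surject onto $\Oo/\mathfrak a^2$. For large $p$ this makes the coefficients in (ii) independent. It also makes $2p$ general double points independent, since $\mathfrak a$ is a complete intersection of colength $2p$.

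Let $\mathfrak u=(u_2,\dots,u_{m-1})$. It suffices to obtain, modulo $\mathfrak u$, all monomials in $x,y$ of degree at most $2p+2$, and modulo $\mathfrak u^2$, their products with generators of $\mathfrak u$.

Suppose that the total degree tends to infinity. Choose boundedly many factors with at least $2p+4$ slots. Take the plane $\mathfrak u=0$ on which the first two coordinates of each of these factors are $x,y$, and all other coordinates vanish. Each linear generator of $\mathfrak u$ uses at most two slots, and the remaining slots supply the monomials.

If the total degree is bounded, then two slots have unbounded dimension, since $M/m\to\infty$. Take the surface on which their factors have coordinates $\beta_\nu=\nu$ for all these monomials $\nu$, a third slot has coordinates $x,y$, and all other coordinates vanish. Its ideal $\mathfrak u$ is generated by those other coordinates, the $\beta_{x\nu}-x\beta_\nu$ and the $\beta_{y\nu}-y\beta_\nu$. Each generator avoids one of the two large slots, and that slot supplies the monomials.

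We now add the $j_0$ double points. If $M/m^2\to\infty$, this follows from \eqref{bc} and Remark \ref{spec}(b), since (ii) involves $O(m)$ coefficients. If $M=O(m^2)$, there are two possibilities. In both we call \emph{core} the boundedly many coordinates that do not vanish on the surface, including the constants.

\emph{First, $Y=Z\times Q$ with $Z$ fixed and $b,c\to\infty$.} Move the chart by the torus, with weight $0$ on the core of $Q$, weight $1$ on its other coordinates, and a small positive weight on the affine coordinates of $Z$. Our functionals are independent on the monomials of weight at most $1$, so their limit is supported there. It therefore suffices that the double points be independent on the other monomials.

Place the points where the core coordinates of $Q$ vanish, and put $\mu=N(Z)\ge3$. If $Q=F(b-1,2)$, then $j_0/b$ stays below a constant less than $\mu/2$. Otherwise $j_0/b\le\mu/2$ and $j_0/c\le\mu/3$. So Claim \ref{rough} gives independence on the smaller product. Each core coordinate receives $j_0$ simple points, on a system of dimension at least $(\mu-1)(b-O(1))$. These are independent too.

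\emph{Second, $Y=Z\times\PP^{b-1}$ with $\mu=N(Z)=O(b)$ and $\mu/\dim Z\to\infty$.} Give a small positive weight to the affine core coordinates and weight $1$ to the others. The limit is supported on monomials of bounded degree with at most one coordinate outside the core. There are $O(\dim Z)$ of these in each core layer of $\PP^{b-1}$, and boundedly many in each other layer.

Divide the other layers into blocks of size $3$, $4$ or $5$. Distribute the $j_0\le\mu/2$ points evenly, so that each block gets boundedly many. In each block they are independent of those monomials, by the first paragraph and Remark \ref{spec}(b). In any block or core layer, these conditions involve a subspace of dimension $O(\dim Z)$ of the span of $Z$. So $\mu/2$ further general fibres are independent of them.

(b) On $Z$ put $I=(xy,y^2,x^3,u_2,\dots)$. In a suitable chart the sections of $Z$ surject onto $\Oo/\mm I$, which has basis $1,x,y,x^2,xy,y^2,x^3,u_2,\dots$. If $Z$ has two or more factors, use the coordinates $(x,y)$ and $(x+u_2,\,y+x^2+u_3)$ on two of them. If it has one factor, of degree two, use $(x,y,x^2+u_2)$. In higher degree use $(x,y)$. All remaining coordinates are taken among the $u_l$.

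Write each affine coordinate of $\PP^{b-1}$ as $\beta=\nu_\beta(x,y)+u_\beta$, where the $\nu_\beta$ include all nonconstant monomials of degree at most $6$. Let $J$ be the ideal on which the coefficients in (ii) vanish. It contains $u_lI$ for every $l$, and $(x,y)^7$. So the module $(I+J)/J$ is spanned by the products of the sections of $Z$ lying in $I$ with $1$ and the $\beta$. Modulo $I+J$, the sections of $Z$ give $\Oo_Z/I$, and their products with $\beta$ give $u_\beta\Oo_Z/I$. Thus the sections of $Y$ surject onto $\Oo/J$.
\end{proof}

\begin{proof}[Proof of Claim \ref{rough}]
Put $\mu=N(Z)$. Divide the coordinates of $Q$ into blocks of a large fixed size $k$. We put no point on the leftover coordinates. Each of them receives $j$ simple points, which are independent.

For $Q=\PP^{b-1}\times\PP^{c-1}$, put the points in distinct cells (pairs of blocks), evenly over the rows and columns. For $Q=F(b-1,2)$, the cells are unordered pairs of blocks. Give the diagonal cells height $2$ and the others height $0$. Assign the points to distinct cells $\{i,h\}$, with the first index $i$ evenly distributed. Take $\omega=0$ on block $i$, $\omega=1$ on block $h$, and $\omega$ large elsewhere. By Remark \ref{spec}(d), such a point gives a double point in $\{i,h\}$, a simple point in $\{i,i\}$, and a fibre in each other cell $\{i,g\}$. The diagonal cells cause no dependence.

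In both cases we are left with cells $Z\times\PP^{k-1}\times\PP^{k-1}$. Each has at most one double point, at most $\theta k+2$ fibres in one direction, and at most $\theta'k+2$ in the other. Put the double point at the first coordinate point of both projective spaces, and the fibres over the opposite hyperplanes.

The first row and the first column of the matrix each receive one fibre and fewer than $(\mu-1)(k-1)$ simple points. These are independent. In the remaining submatrix, increase the numbers of fibres to $\lfloor\theta k+2\rfloor$ and $\lfloor\theta'k+2\rfloor$, and move them to $E$ by Remark \ref{toE}. By Lemma \ref{mod} they define semistable bundles $\Ee,\Ee'$. For large $k$ the slope of $\Ee\otimes\Ee'\otimes L$ is positive, so its $h^1$ vanishes.
\end{proof}

\begin{proof}[Proof of Claim \ref{rank}]
Let $\Ii$ be the image of $f$. Its slopes lie between those of $\Ee_2^*$ and $\Ee'\otimes L$, which differ by $\eta'$. Since $\Ee_2$ and $\Ee'$ are generic,
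\[
\hom(\Ee_2^*,\Ii)\le\eta'\rho b+\rho,\qquad \hom(\Ii,\Ee'\otimes L)\le\eta'\rho c+\rho.
\]
The bundle $\Ii$ depends on at most $\rho$ parameters, and $c=O(b)$. This proves the first assertion. The same slope bounds show that $\Ii$ has colength at most $\eta'\rho$ in its saturation.

The functional $\kappa$ is defined on the sections of $L(-2z_l)$ or of $L$, a line bundle of degree $v\ge6$. Curves are not secant defective, so $\kappa$ factors through the restriction to a divisor $D$ of degree $\delta\le\lceil v/2\rceil$. Take $D$ minimal, so that $\kappa$ defines a perfect pairing on $\Oo_D$. Then $\kappa f$ comes from a pairing between the restrictions to $D$ of two quotient bundles of rank $\rho$. That pairing has rank at least $\rho\delta-\eta'\rho$.

The spaces $V_l,V'_l$ are the sections of semistable bundles of slopes $t_1,t_2>1$, with $t_1+t_2=v-\eta'$. In (b), the inequality $t_2>1$ is the hypothesis $s>2c$. These sections surject onto the restriction to a subdivisor of $D$ of degree $\delta_i=\min\{\delta,\lceil t_i\rceil-1\}\ge1$. Hence $\kappa f$ has rank at least $\rho(\delta_1+\delta_2-\delta-\eta')$.

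If some $\delta_i$ equals $\delta$, then $\delta_1+\delta_2>\delta$. Otherwise $\delta_1+\delta_2\ge v-2>\delta$. So the rank is at least $(1-\eta')\rho\ge\rho/2$.
\end{proof}

\end{document}
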